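\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\ot}{\omega^\theta}
\newcommand{\ut}{u^\theta}
\newcommand{\tu}{\widetilde u}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Axi-symmetric Navier-Stokes system with small swirl]{A short proof of global well-posedness for the 3-D axi-symmetric Navier-Stokes system with small swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Y. Liu and P. Zhang that the 3-D axi-symmetric Navier-Stokes system is globally well-posed when $\ot_0/r\in L^1$, $\ut_0/r\in L^{3/2}$ and $r\ut_0$ is small enough in $L^\infty$. The $L^1$ norm of $\ot/r$ bounds the integral of $|u^r|$ along horizontal rays, and this reduces the control of the swirl to two $L^2$ estimates. The argument needs no integrability of $r\ut_0$, and its smallness condition is polynomial in scaling invariant norms of the data.
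\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns global solutions of the Navier-Stokes system
\begin{equation}\label{NS}
\pa_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \dive u=0,\qquad (t,x)\in\R^+\times\R^3,
\end{equation}
which are axi-symmetric: in cylindrical coordinates, $u=u^re_r+\ut e_\theta+u^ze_z$ with components independent of $\theta$. The Biot-Savart law recovers $\tu\eqdef(u^r,u^z)$ from $\ot\eqdef\pa_zu^r-\pa_ru^z$, and \eqref{NS} becomes a system on the half-plane $\Omega\eqdef\{(r,z):r>0\}$,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\pa_t\ot-\cL\ot=-\dive_*(\tu\,\ot)+\pa_z\frac{(\ut)^2}{r},\\
&\pa_t\ut-\cL\ut=-\dive_*(\tu\,\ut)-\frac{2u^r\ut}{r},\\
&(\ot,\ut)|_{t=0}=(\ot_0,\ut_0).
\end{aligned}
\right.
\end{equation}
Here $\cL f\eqdef\pa_r^2f+\pa_z^2f+\pa_r(f/r)$ and $\dive_*F\eqdef\pa_rF^r+\pa_zF^z$. Incompressibility reads $\dive_*(r\tu)=0$.

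When the swirl $\ut$ vanishes, global regularity is due to Ladyzhenskaya \cite{La} and to Ukhovskii and Yudovich \cite{UY}. Gallay and \v Sver\'ak \cite{GS} extended it to all data with $\ot_0/r\in L^1(\R^3)$, a norm which is invariant under the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$. Swirls that are small relative to the rest of the data were treated by P. Zhang and T. Zhang \cite{ZZ}, Lei and Q. S. Zhang \cite{LeiZ}, Wei \cite{Wei} and Palasek \cite{Pa}, among others. Their conditions involve norms which are not individually scaling invariant. Barker and Hu \cite{BH} point out that for $H^2$ data a qualitative result also follows from the swirl-free theory by compactness.

Liu and Zhang \cite[Theorem 1.2]{LZ} proved global well-posedness when $\ot_0/r\in L^1(\R^3)$, $\ut_0/r\in L^{3/2}(\R^3)$ and $r\ut_0\in L^A(\R^3)\cap L^\infty$ for some $A<\infty$, provided that $\|r\ut_0\|_{L^\infty}$ is small. Their threshold depends on the function $\ot_0$, on $A$, and on the norms of $\ut_0/r$ in $L^{3/2}$ and of $r\ut_0$ in $L^A$ (see Remark 1.2 and Section 5 there). Our purpose is to prove this theorem more simply. Small swirl in critical spaces was studied further by Liu \cite{Liu22}; we have not had access to that text and make no comparison with it.

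We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)=L^p(\Omega,drdz)$, and integrals over $\Omega$ are taken with respect to $drdz$. The norm of an axi-symmetric function in $L^p(\R^3)$ is computed with $r\,drdz$. Let $S(t)=e^{t\cL}$ be the semigroup defined by $(S(t)f)e_\theta=e^{t\Delta}(fe_\theta)$. A \emph{mild solution} of \eqref{sys} on $I=[0,T]$ or $I=[0,T[$ is a pair
$$W=(\ot,\ut)\in C(I;E),\qquad E\eqdef L^1(\Omega)\times L^2(\Omega),$$
which is bounded on $J\times\Omega$ for every compact $J\subset I\setminus\{0\}$ and satisfies Duhamel's formula from every positive time. This class contains the uniqueness class of \cite[Theorem 1.1]{LZ}.

We prove the following two statements.

\begin{thm}\label{thm1}
There is an absolute constant $c>0$ such that, if $(\ot_0,\ut_0)\in E$ and
\begin{equation}\label{small1}
\|\ut_0\|_2\,\bigl(1+\|\ot_0\|_1\bigr)^{\frac{25}6}\leq c,
\end{equation}
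then \eqref{sys} has a unique global mild solution. This solution is bounded in $E$.
\end{thm}

\begin{thm}\label{thm2}
Let $\eta_0\eqdef\ot_0/r\in L^1(\R^3)$, $U_0\eqdef\ut_0/r\in L^{3/2}(\R^3)$ and $r\ut_0\in L^\infty$. If
\begin{equation}\label{small2}
\|r\ut_0\|_{L^\infty}\,\|U_0\|_{L^{3/2}(\R^3)}^3\bigl(1+\|\eta_0\|_{L^1(\R^3)}\bigr)^{17}\leq c^4,
\end{equation}
then \eqref{sys} has a unique global mild solution, and
$$\eta\eqdef\frac{\ot}r\in C\bigl([0,\infty[;L^1(\R^3)\bigr),\qquad U\eqdef\frac{\ut}r\in C\bigl([0,\infty[;L^{\frac32}(\R^3)\bigr).$$
Both norms are bounded uniformly in time.
\end{thm}

\begin{rmk}
\begin{itemize}
\item Theorem \ref{thm2} contains \cite[Theorem 1.2]{LZ}, without the hypothesis $r\ut_0\in L^A$. Conditions \eqref{small1} and \eqref{small2} involve only critical norms; a criterion of this kind is asked for in \cite[Remark 1.3]{Pa}. We do not address the open question, recalled in \cite{BH}, of a threshold independent of $\ot_0$.

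\item The idea is as follows. The velocity $\tu$ enters the $L^2$ estimates of $\ut$ only through $u^r=\pa_r\Phi$, and $|\Phi|\leq C\|\ot\|_1$. As long as the swirl has produced little vorticity, Nash's inequality shows that $\Phi$ is even small in a region $r\leq\delta\sqrt t$. There the viscosity absorbs the drift. The complementary region is controlled by an $L^2$ estimate of $r\ut$ with the weight $(r^2+\lambda t)^{-3/2}$, for which a bounded $\Phi$ suffices.

\item This argument replaces the coupled $L^p$ estimates with $p$ close to $1$, and the subsequent return to critical norms, in \cite[Sections 4 and 5]{LZ}. The exponent bootstraps and Corollary 3.1 of that paper are not needed either. We use neither the maximum principle for $r\ut$, nor the swirl-free theorem, nor any regularity criterion.
\end{itemize}
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. The spaces $L^p(\Omega)$ and the bound \eqref{BS1} come from \cite{GS}. The use of Nash's method for $\ot/r$ and $\ot$ comes from \cite{FS,GS}. Inequality \eqref{poisson} refines the bound $|u^r/r|\leq C|x|^{-2}*|\eta|$ of \cite{SY}. The weighted estimates for $S(t)$, of which we give a shorter proof, and the use of a weighted norm of $\ut$ in Kato's scheme \cite{Kato} are due to \cite{LZ}. The uniqueness argument is that of Brezis \cite{Br}. The $L^2(\Omega)$ identity for $\ut$ appears in \cite{Liu21}, and Wei \cite{Wei} integrates by parts against a radial primitive, in his case that of $|\ut|$. Our splitting of $\ot$ is in the spirit of Calder\'on \cite{Ca}, and our time-dependent weight is in the spirit of Alinhac \cite{Al}.
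\end{rmk}

\section{Preliminaries}\label{sec2}

\subsection{Some classical tools}
The letter $C$ denotes absolute constants, and $a\lesssim b$ means $a\leq Cb$. We shall use Hardy's inequality $\|f/r\|_2\leq2\|\pa_rf\|_2$ on $H^1_0(\Omega)$, and Nash's inequality \cite{Nash}
\begin{equation}\label{nash}
\|f\|_{L^2(\R^n)}^{1+\frac2n}\lesssim\|f\|_{L^1(\R^n)}^{\frac2n}\|\nabla f\|_{L^2(\R^n)},\qquad n=2,3.
\end{equation}
By Hardy's inequality, the form $\langle-\cL f,g\rangle=\int_\Omega(\nabla f\cdot\nabla g+\frac fr\pa_rg)$ is continuous on $H^1_0(\Omega)$, and
\begin{equation}\label{defD}
D(f)\eqdef2\langle-\cL f,f\rangle=2\|\nabla f\|_2^2+\|f/r\|_2^2.
\end{equation}

\begin{lem}[J.-L. Lions, see {\cite[Theorem 10.9]{BrBook}}]\label{lions}
Let the operators $\mathcal A(t):H^1_0(\Omega)\to H^{-1}(\Omega)$ be weakly measurable in $t$ and uniformly bounded, with $\langle\mathcal A(t)f,f\rangle\geq\frac12\|\nabla f\|_2^2-N\|f\|_2^2$ for some $N$. Given $f(0)\in L^2(\Omega)$ and $g\in L^2(0,T;H^{-1})$, the equation $\pa_tf+\mathcal Af=g$ has a unique solution in
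$$\cH_T\eqdef L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2(\Omega)),$$
and this solution depends continuously on $(f(0),g)$.
\end{lem}

To obtain $L^\infty$ bounds without a bootstrap, we work with the norms
$$\|f\|_{p,t}\eqdef\|f\|_p+t^{\frac1p}\|f\|_\infty\quad(t>0),\qquad\|f\|_{p,0}\eqdef\|f\|_p.$$
For fixed $t$ they satisfy H\"older's inequality.

Finally, for $x=(r,0,z)$ and $y=(\bar r\cos\theta,\bar r\sin\theta,\bar z)$ we put
$$\ell^2\eqdef(r-\bar r)^2+(z-\bar z)^2,\qquad R^2\eqdef|x-y|^2=\ell^2+2r\bar r(1-\cos\theta).$$
Note that $(r+\bar r)^2\leq\ell^2+4r\bar r$. An integration by parts gives
\begin{equation}\label{ibp}
\int_{-\pi}^\pi F(R^2)\cos\theta\,d\theta=-2r\bar r\int_{-\pi}^\pi F'(R^2)\sin^2\theta\,d\theta.
\end{equation}

\subsection{The estimates of $\tu$ in terms of $\ot$}
The second estimate below is the key to the paper.

\begin{prop}\label{propBS}
Let $\tu$ be the velocity with vorticity $\omega e_\theta$. Then
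\begin{equation}\label{BS1}
\|\tu\|_{4,t}\lesssim\|\omega\|_{\frac43,t}.
\end{equation}
If $\omega\in L^1(\Omega)$, then for all $r>0$ and almost all $z$,
\begin{equation}\label{BS2}
\int_0^r|u^r(r',z)|\,dr'\lesssim\min\Bigl\{\|\omega\|_1,\ r^{\frac32}\Bigl\|\frac\omega r\Bigr\|_{L^2(\R^3)}\Bigr\}.
\end{equation}
\end{prop}

\begin{proof}
The Biot-Savart law is $\tu(x)=\frac1{4\pi}\int_{\R^3}R^{-3}(\omega e_\theta)(y)\times(x-y)\,dy$. Since
$$\int_{-\pi}^\pi\frac{\bar r\,d\theta}{R^2}=\frac{2\pi\bar r}{\ell\sqrt{\ell^2+4r\bar r}}\leq\frac{2\pi}\ell,$$
we have $|\tu|\leq\frac12\int_\Omega\ell^{-1}|\omega|\,d\bar rd\bar z$. The Hardy-Littlewood-Sobolev inequality in the plane gives $\|\tu\|_4\lesssim\|\omega\|_{4/3}$. Cutting the integral at $\ell=\sqrt t$ gives $\|\tu\|_\infty\lesssim t^{1/2}\|\omega\|_\infty+t^{-1/4}\|\omega\|_{4/3}$. This proves \eqref{BS1}.

Let $\eta=\omega/r$. By \eqref{ibp}, the radial component is
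$$u^r(x)=\frac1{4\pi}\int_{\R^3}\frac{(z-\bar z)\cos\theta}{R^3}\,\omega(y)\,dy=\frac{3r}{4\pi}\int_{\R^3}\frac{(z-\bar z)\,\bar r^2\sin^2\theta}{R^5}\,\eta(y)\,dy.$$
As $\bar r|\sin\theta|\leq R$, we obtain
\begin{equation}\label{poisson}
\Bigl|\frac{u^r}r(x)\Bigr|\lesssim\int_{\R^3}\frac{|x_3-y_3|}{|x-y|^3}\,|\eta(y)|\,dy,
\end{equation}
and by symmetry this holds in every meridian half-plane. Integrate \eqref{poisson} over the horizontal disc $B$ of radius $r$ centered at $x_0=(0,0,z)$. The left-hand side becomes $2\pi\int_0^r|u^r|\,dr'$. The kernel on the right is a multiple of the Poisson kernel of a half-space, and its integral over a horizontal plane is at most $2\pi$. It is also at most $4|y-x_0|^{-2}$ on $B$ when $|y-x_0|\geq2r$. Hence
$$\int_0^r|u^r(r',z)|\,dr'\lesssim\int_{\R^3}\min\Bigl\{1,\frac{r^2}{|y-x_0|^2}\Bigr\}|\eta(y)|\,dy.$$
The minimum is at most $1$ and has $L^2(\R^3)$ norm $Cr^{3/2}$, whence \eqref{BS2}.
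\end{proof}

\subsection{Weighted estimates for the semigroup $S(t)$}
Let $\Lambda$ stand for $\pa_r$, $\pa_z$ or multiplication by $1/r$. In $S(t)\Lambda f$, derivatives are understood to be moved onto the kernel of $S(t)$.

\begin{prop}\label{propS}
Let $-1\leq\beta\leq\alpha\leq1$, $k\in\{0,1\}$, $1\leq p\leq q\leq\infty$ and $0\leq s<t$. Then
\begin{equation}\label{S}
\bigl\|r^{-\alpha}S(t-s)\Lambda^k(r^\beta f)\bigr\|_{q,t}\lesssim(t-s)^{-\frac{k+\alpha-\beta}2-\frac1p+\frac1q}\|f\|_{p,s}.
\end{equation}
Moreover, $S(t)$ is strongly continuous on $r^\alpha L^p(\Omega)$ for $0\leq\alpha\leq1$ and $p<\infty$.
\end{prop}

\begin{proof}
By \eqref{ibp}, the kernel of $S(1)$ with respect to $d\bar rd\bar z$ is
$$K=(4\pi)^{-\frac32}\,\bar r\int_{-\pi}^\pi e^{-R^2/4}\cos\theta\,d\theta=Cr\bar r^2\int_{-\pi}^\pi e^{-R^2/4}\sin^2\theta\,d\theta.$$
Since $|\nabla_{\bar r,\bar z}R|\leq1$ and $\theta^2\lesssim1-\cos\theta$ on $[-\pi,\pi]$,
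$$K+\frac K{\bar r}+|\nabla_{\bar r,\bar z}K|\lesssim r\bar r(1+\bar r)\int_{-\pi}^\pi e^{-R^2/5}\theta^2\,d\theta\lesssim\frac{r\bar r(1+\bar r)}{(1+r\bar r)^{3/2}}\,e^{-\ell^2/5}.$$
The conditions on $\alpha$ and $\beta$ give
$$r^{1-\alpha}\,\bar r^{1+\beta}(1+\bar r)\leq(1+r+\bar r)^3\lesssim(1+r\bar r)^{\frac32}(1+\ell)^3.$$
So the kernel of $r^{-\alpha}S(1)\Lambda^kr^\beta$ is bounded by $Ce^{-\ell^2/6}$. By scaling,
$$\bigl|r^{-\alpha}S(t)\Lambda^k(r^\beta f)\bigr|\lesssim t^{-\frac{k+\alpha-\beta}2}\,G_t*|f|,\qquad G_t\eqdef t^{-1}e^{-\frac{r^2+z^2}{6t}},$$
where $f$ is extended by zero to $\R^2$. Young's inequality gives the $L^q$ part of \eqref{S}. It also gives $\|G_{t-s}*|f|\|_\infty\lesssim\max\{t-s,s\}^{-1/p}\|f\|_{p,s}\lesssim t^{-1/p}\|f\|_{p,s}$, from which the $L^\infty$ part follows.

By \eqref{S} with $\alpha=\beta$, strong continuity need only be checked for $f\in C_c^\infty(\Omega)$. In that case $e^{t\Delta}(fe_\theta)$ vanishes on the axis and is continuous in $t\geq0$ with values in the Schwartz class.
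\end{proof}

\section{Local well-posedness of \eqref{sys} in critical spaces}\label{sec3}

Put $w\eqdef r^{-1/3}\ut$, so that $\|w\|_{3/2}=\|U\|_{L^{3/2}(\R^3)}$. Let $X_T$ be the space of pairs $W=(\ot,\ut)$ for which
$$\|W\|_{X_T}\eqdef\sup_{0<t\leq T}\Bigl(t^{\frac14}\|\ot(t)\|_{\frac43,t}+t^{\frac14}\|\ut(t)\|_{4,t}+t^{\frac16}\|w(t)\|_{2,t}\Bigr)<\infty.$$
By \eqref{S} with $k=s=0$, there is an absolute constant $C_0$ such that
\begin{equation}\label{lin}
\|S(\cdot)(f_1+f_2,g)\|_{X_T}\leq C_0\bigl(T^{\frac14}\|f_1\|_{\frac43}+\|f_2\|_1+\|g\|_2\bigr).
\end{equation}
The same estimate with $p=q$ and $\alpha=\beta$ shows that $\|S(\cdot)W_0\|_{X_T}\to0$ as $T\to0$ if $W_0\in C_c^\infty(\Omega)^2$. By \eqref{lin} and density,
\begin{equation}\label{lin0}
\lim_{T\to0}\|S(\cdot)W_0\|_{X_T}=0\quad\text{uniformly for $W_0$ in compact subsets of $E$.}
\end{equation}

\begin{prop}\label{proploc}
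Every $W_0\in E$ generates a unique maximal mild solution $W$, defined on an interval $[0,T^*[$. There is an absolute constant $\e_0>0$ such that
\begin{equation}\label{life}
\|S(\cdot)W_0\|_{X_T}\leq\e_0\quad\Longrightarrow\quad T^*>T\ \text{ and }\ \|W\|_{X_T}\leq2\e_0.
\end{equation}
If $w(0)\in L^{3/2}(\Omega)$, then $w\in C([0,T^*[;L^{3/2}(\Omega))$ and
\begin{equation}\label{wbound}
\|w(t)\|_{\frac32}\lesssim\|w(0)\|_{\frac32}+\|W\|_{X_t}^2.
\end{equation}
\end{prop}

\begin{proof}
Write Duhamel's formula as $W=S(\cdot)W_0+\mathcal B(W,W)$, with $\mathcal B$ bilinear.

\smallskip
\noindent$\bullet$ \underline{The bilinear estimate}

Each nonlinear term in the formulas for $\ot$, $\ut$ and $w$ has the form
\begin{equation}\label{duh}
\int_0^tr^{-\alpha}S(t-s)\Lambda\bigl(r^\beta f(s)\bigr)\,ds,
\end{equation}
where $f$ is one of the products in the table below. H\"older's inequality and \eqref{BS1} give $\|f(s)\|_{p,s}\lesssim s^{-\sigma}\|W\|_{X_t}^2$. For each product we list two values of $q$, together with $a\eqdef\frac{1+\alpha-\beta}2+\frac1p-\frac1q$.
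$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c}
\text{unknown}&f&(\alpha,\beta)&p&\sigma&\text{first }(q,a)&\text{second }(q,a)\\ \hline
\ot&\tu\,\ot&(0,0)&1&\frac12&(\frac43,\frac34)&(1,\frac12)\\
\ot&w^2&(0,-\frac13)&1&\frac13&(\frac43,\frac{11}{12})&(1,\frac23)\\
\ut&\tu\,\ut&(0,0)&2&\frac12&(4,\frac34)&(2,\frac12)\\
w&\tu\,w&(\frac13,\frac13)&\frac43&\frac5{12}&(2,\frac34)&(\frac32,\frac7{12})
\end{array}
$$
Since $a<1$ and $\sigma<1$, estimate \eqref{S} bounds the $\|\cdot\|_{q,t}$ norm of \eqref{duh} by
\begin{equation}\label{beta}
C\|W\|_{X_t}^2\int_0^t(t-s)^{-a}s^{-\sigma}ds\lesssim t^{1-a-\sigma}\|W\|_{X_t}^2.
\end{equation}
The two factors of $f$ may equally come from two different pairs. Thus the first choice of $q$ gives $\|\mathcal B(W,W')\|_{X_T}\lesssim\|W\|_{X_T}\|W'\|_{X_T}$.

If $\e_0$ is small and $\|S(\cdot)W_0\|_{X_T}\leq\e_0$, the contraction principle therefore provides a unique fixed point $W$ in the ball of radius $2\e_0$ of $X_T$. It depends continuously on $W_0\in E$, and $\|W\|_{X_t}\leq2\|S(\cdot)W_0\|_{X_t}\to0$ as $t\to0$.

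\smallskip
\noindent$\bullet$ \underline{Continuity in time}

For the second choice of $q$ we have $a+\sigma=1$. Hence $W$ is bounded in $E$ and \eqref{wbound} holds. In the same way, for $0\leq\tau<t$, the norms of $W(t)-S(t-\tau)W(\tau)$ in $E$ and in $L^1(\Omega)\times r^{1/3}L^{3/2}(\Omega)$ are bounded by a sum of terms
$$C\|W\|_{X_t}^2\int_{\tau/t}^1(1-s)^{-a}s^{-\sigma}ds.$$
These are small if $\tau/t$ is close to $1$, or if $\tau=0$ and $t$ is small. The strong continuity of $S$ now gives the continuity of $W$ in $E$, and that of $w$ in $L^{3/2}(\Omega)$ if $w(0)$ lies in this space. In particular $W$ is a mild solution.

\smallskip
\noindent$\bullet$ \underline{Uniqueness}

Let $W$ be any mild solution. On compact intervals of positive times, $\tu$ is bounded by \eqref{BS1}. Then $w$ is bounded in $L^2\cap L^\infty$ on such intervals, by the equation for $\ut$ and \eqref{S} with $(\alpha,\beta)=(\frac13,0)$ and $p=q$. So for each $\tau>0$ we have $\|W(\tau+\cdot)\|_{X_t}\to0$ as $t\to0$, and $W(\tau+\cdot)$ agrees for a short time with the fixed point issued from $W(\tau)$. By continuity in $E$, two mild solutions which agree at a positive time therefore agree afterwards.

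By \eqref{lin0}, there is $T_0>0$ such that $\|S(\cdot)W(\tau)\|_{X_{T_0}}\leq\e_0$ for all small $\tau\geq0$. For small $\tau>0$, it follows that $W(\tau+\cdot)$ is the fixed point issued from $W(\tau)$ on all of $[0,T_0]$. Letting $\tau\to0$, we see that $W$ is the fixed point issued from $W(0)$ on $[0,T_0]$.

This proves uniqueness, the existence of a maximal solution, and \eqref{life}. It also shows that the maximal solution belongs to $X_T$ for every $T<T^*$ and satisfies Duhamel's formula from time $0$. Hence the previous step applies on all of $[0,T^*[$.
\end{proof}

\begin{rmk}
\begin{itemize}
\item The first, second and fourth rows of the table involve only $\ot$ and $w$. Dropping the middle term of the $X_T$ norm, the same proof gives uniqueness when continuity in $E$ is replaced, in the definition of a mild solution, by continuity of $(\eta,U)$ in $L^1(\R^3)\times L^{3/2}(\R^3)$.
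\item The local result \cite[Theorem 1.1]{LZ} also propagates the condition $r^{-3/10}\ut_0\in L^{20/13}(\Omega)$. We do not need this, but it takes only one more row: $f=\tu\,r^{-3/10}\ut$, $\alpha=\beta=\frac3{10}$, $p=\frac43$, $\sigma=\frac25$ and $(q,a)=(\frac{20}{13},\frac35)$. Here one uses $|r^{-3/10}\ut|=|w|^{9/10}|\ut|^{1/10}$ and the boundedness of $\|\ut(s)\|_{2,s}$.
\end{itemize}
\end{rmk}

\section{Global {\it a priori} estimates of \eqref{sys} in critical norms}\label{sec4}

In this section $W$ is a mild solution on $[0,T]$ which is bounded on $[0,T]\times\Omega$. Then $\tu$ is bounded too. We fix $M\geq\max\{1,\|\ot(0)\|_1\}$.

Let us first justify energy estimates. If $f(0)\in L^2(\Omega)$ and $F\in L^2(]0,T[\times\Omega)$, then $\Lambda F\in L^2(0,T;H^{-1})$ by Hardy's inequality, and the solution $f\in\cH_T$ of $\pa_tf-\cL f=\Lambda F$ is given by Duhamel's formula. This is clear when $f(0)$ and $F$ are smooth and compactly supported in $\Omega$, and it follows in general by density and \eqref{S}. Therefore $\ut\in\cH_T$. Then $(\ut)^2/r\in L^2(]0,T[\times\Omega)$, so that $\ot\in\cH_T$ as well. The integrations by parts below are identities between continuous quadratic forms on $H^1_0(\Omega)$. It suffices to check them on $C_c^\infty(\Omega)$, and no boundary terms occur.

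Let $\omega_1\in\cH_T$ be the solution, given by Lemma \ref{lions}, of the linear problem
\begin{equation}\label{om1}
\pa_t\omega_1-\cL\omega_1+\dive_*(\tu\,\omega_1)=0,\qquad\omega_1(0)=\ot(0),
\end{equation}
in which $\tu$ is still the velocity of $W$. Then $\omega_2\eqdef\ot-\omega_1$ is the vorticity produced by the swirl. Recall that $D$ was defined in \eqref{defD}.

\begin{prop}\label{propap}
There are absolute constants $\e_1\in\,]0,1[$ and $C_1$ such that, if
\begin{equation}\label{boot}
\int_0^TD(\ut)\,dt\leq\e_1,
\end{equation}
then for all $t\in\,]0,T]$,
\begin{gather}
\|\ut(t)\|_2^2+\|\omega_2(t)\|_1+\int_0^tD(\ut)\,ds\leq C_1M^{\frac{25}3}\|\ut(0)\|_2^2,\label{ap1}\\
\|\omega_1(t)\|_1\leq M,\qquad\|\omega_1(t)\|_{\frac43}\leq C_M\,t^{-\frac14},\label{ap2}
\end{gather}
where $C_M$ depends only on $M$.
\end{prop}

We set
$$\Phi(t,r,z)\eqdef\int_0^ru^r(t,r',z)\,dr'.$$
The proposition rests on two linear lemmas, neither of which requires any smallness.

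\begin{lem}\label{lem1}
For $t\in\,]0,T]$,
$$\|\omega_1(t)\|_1\leq M,\qquad\|\omega_2(t)\|_1\leq\int_0^tD(\ut)\,ds,\qquad\Bigl\|\frac{\omega_1(t)}r\Bigr\|_{L^2(\R^3)}\lesssim Mt^{-\frac34}.$$
\end{lem}

\begin{lem}\label{lem2}
Suppose that $|\Phi|\leq P$ on $]0,T[\times\Omega$. Let $\lambda\eqdef6+18(P+P^2)$ and $\rho\eqdef(r^2+\lambda t)^{1/2}$. Then
$$\lambda\int_0^T\!\!\int_\Omega\frac{r^3}{\rho^5}\,(\ut)^2\leq\|\ut(0)\|_2^2.$$
\end{lem}

We postpone their proofs to the end of the section.

\begin{proof}[Proof of Proposition \ref{propap}]
Apply \eqref{BS2} to $\omega_1$ and $\omega_2$ separately. By Lemma \ref{lem1} and \eqref{boot}, there is an absolute constant $C_2\geq1$ such that
$$|\Phi|\leq C_2\Bigl(\e_1+M\min\bigl\{1,(r/\sqrt t)^{\frac32}\bigr\}\Bigr).$$
Choose $\e_1\eqdef(20C_2)^{-1}$, $\delta\eqdef(20C_2M)^{-2/3}$ and $P\eqdef2C_2M$. Then
$$|\Phi|\leq P\ \text{ everywhere},\qquad|\Phi|\leq\tfrac1{10}\ \text{ for }r\leq\delta\sqrt t.$$
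Let $\lambda$ be as in Lemma \ref{lem2}, and put $N\eqdef\lambda\delta^{-2}\lesssim M^{10/3}$. For $f\in H^1_0(\Omega)$, an integration by parts in $r$ gives
\begin{equation}\label{form}
\begin{split}
3\Bigl|\int_\Omega\frac{u^r}rf^2\Bigr|&=3\Bigl|\int_\Omega\Phi\Bigl(\frac{2f\pa_rf}r-\frac{f^2}{r^2}\Bigr)\Bigr|\leq\|\pa_rf\|_2^2+\int_\Omega\bigl(9\Phi^2+3|\Phi|\bigr)\frac{f^2}{r^2}\\
&\leq\frac12D(f)+\lambda\int_{r>\delta\sqrt t}\frac{f^2}{r^2}.
\end{split}
\end{equation}
Since $\dive_*\tu=-u^r/r$, the $L^2(\Omega)$ energy identities for $\ut$ and $\omega_1$ are
$$\frac d{dt}\|\ut\|_2^2+D(\ut)=-3\int_\Omega\frac{u^r}r(\ut)^2,\qquad\frac d{dt}\|\omega_1\|_2^2+D(\omega_1)=\int_\Omega\frac{u^r}r\omega_1^2.$$
By \eqref{form}, both $f=\ut$ and $f=\omega_1$ satisfy
\begin{equation}\label{energy}
\frac d{dt}\|f\|_2^2+\frac12D(f)\leq\lambda\int_{r>\delta\sqrt t}\frac{f^2}{r^2}.
\end{equation}

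Take $f=\ut$. For $r>\delta\sqrt t$ we have $\rho^2\leq(1+N)r^2$, hence $r^{-2}\leq(1+N)^{5/2}r^3\rho^{-5}$. Integrating \eqref{energy} and using Lemma \ref{lem2}, we get
$$\|\ut(t)\|_2^2+\frac12\int_0^tD(\ut)\,ds\leq\bigl(1+(1+N)^{\frac52}\bigr)\|\ut(0)\|_2^2.$$
Together with Lemma \ref{lem1}, this proves \eqref{ap1}.

Take $f=\omega_1$, and let $y\eqdef\|\omega_1\|_2^2$. The right-hand side of \eqref{energy} is at most $Ny/t$, and \eqref{nash} with $n=2$ gives $y^2\lesssim M^2D(\omega_1)$. Therefore
$$(ty)'\leq y\Bigl(1+N-\frac{ty}{CM^2}\Bigr).$$
As $ty$ vanishes at $t=0$, it never exceeds $C(1+N)M^2$. Now \eqref{ap2} follows from Lemma \ref{lem1} and $\|\omega_1\|_{4/3}^2\leq\|\omega_1\|_1\|\omega_1\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
Both $f=\omega_1$ and $f=\omega_2$ solve $\pa_tf-\cL f+\dive_*(\tu f)=g$. For $\omega_1$ we have $g=0$. For $\omega_2$ we have $f(0)=0$ and $g=2r^{-1}\ut\pa_z\ut$, so that $\|g\|_1\leq D(\ut)$.

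For $\mu>0$, let $h(s)=s^2/(2\mu)$ if $|s|\leq\mu$, and $h(s)=|s|-\mu/2$ otherwise. Then $h'(f)=f_\mu/\mu$, where $f_\mu\in H^1_0(\Omega)$ is $f$ truncated at the levels $\pm\mu$. Testing the equation with $h'(f)$ gives
\begin{align*}
\frac d{dt}\int_\Omega h(f)&=-\frac1{2\mu}D(f_\mu)+\frac1\mu\int_{|f|<\mu}f\,\tu\cdot\nabla f_\mu+\int_\Omega g\,h'(f)\\
&\leq\frac12\|\tu\|_\infty^2\int_{|f|<\mu}h(f)+\|g\|_1.
\end{align*}
Gronwall's lemma and the limit $\mu\to0$ show that $f\in L^\infty(0,T;L^1(\Omega))$. Since $h(f)\leq|f|$, the last integral then tends to $0$ in $L^1(0,T)$ by dominated convergence. Hence $\|f(t)\|_1\leq\|f(0)\|_1+\int_0^t\|g\|_1\,ds$, which gives the first two bounds.

Next let $\zeta\eqdef\omega_1/r$ and $\chi(r)\eqdef r/(r+\mu)$. Testing \eqref{om1} with $2\omega_1/(r+\mu)=2\chi\zeta$ gives
$$\frac d{dt}\int_\Omega r\chi\zeta^2+2\int_\Omega r\chi|\nabla\zeta|^2+\int_\Omega(\chi'-r\chi'')\zeta^2=\int_\Omega r\chi'u^r\zeta^2.$$
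The third term is nonnegative, since $\chi$ is increasing and concave. As $\mu\to0$, the function $\chi$ increases to $1$, while $r\chi'$ stays in $[0,1]$ and tends to $0$. Also $\zeta\in L^2(]0,T[\times\Omega)$ by Hardy's inequality. So $Y\eqdef\|\zeta\|_{L^2(\R^3)}^2$ satisfies
$$Y(t)+2\int_s^t\|\nabla\zeta\|_{L^2(\R^3)}^2\,dt'\leq Y(s)\qquad\text{for }0<s<t\leq T.$$
Since $Y\leq\|\omega_1\|_2\|\zeta\|_2<\infty$ for almost all times, $Y$ is finite and nonincreasing on $]0,T]$. A line is removable for $H^1(\R^3)$, so \eqref{nash} with $n=3$ applies to $\zeta$, whose $L^1(\R^3)$ norm is at most $M$. It gives $Y'\leq-C^{-1}M^{-4/3}Y^{5/3}$ almost everywhere. As long as $Y>0$, the nondecreasing function $Y^{-2/3}$ thus has derivative at least $C^{-1}M^{-4/3}$. Hence $Y(t)\lesssim M^2t^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
The function $\Gamma\eqdef r\ut$ solves
$$\pa_t\Gamma+\tu\cdot\nabla\Gamma=\Bigl(\pa_r^2+\pa_z^2-\frac1r\pa_r\Bigr)\Gamma.$$
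We multiply by $2r\rho^{-3}\Gamma$ and integrate over $\Omega$. This amounts to testing the equation for $\ut$ with $2r^3\rho^{-3}\ut$, which is admissible for $t>0$. Using $\dive_*(r\tu)=0$, we find
$$\frac d{dt}\int_\Omega\frac{r\Gamma^2}{\rho^3}+2\int_\Omega\frac{r|\nabla\Gamma|^2}{\rho^3}=\int_\Omega r\Gamma^2\Bigl(\pa_t+\pa_r^2+\frac3r\pa_r\Bigr)\rho^{-3}-3\int_\Omega u^r\,\frac{r^2\Gamma^2}{\rho^5}.$$
A direct computation gives
$$\Bigl(\pa_t+\pa_r^2+\frac3r\pa_r\Bigr)\rho^{-3}=\Bigl(-\frac{3\lambda}2-12+\frac{15r^2}{\rho^2}\Bigr)\rho^{-5}\leq\Bigl(3-\frac{3\lambda}2\Bigr)\rho^{-5}.$$
Since $u^r=\pa_r\Phi$ and $|\pa_r(r^2\rho^{-5})|\leq3r\rho^{-5}$, the drift term equals
\begin{align*}
3\int_\Omega\Phi\,\pa_r\Bigl(\frac{r^2\Gamma^2}{\rho^5}\Bigr)&\leq P\int_\Omega r\Bigl(\frac{9\Gamma^2}{\rho^5}+\frac{6|\Gamma||\pa_r\Gamma|}{\rho^4}\Bigr)\\
&\leq\int_\Omega\frac{r|\pa_r\Gamma|^2}{\rho^3}+9(P+P^2)\int_\Omega\frac{r\Gamma^2}{\rho^5}.
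\end{align*}
As $3+9(P+P^2)=\lambda/2$, we arrive at
$$\frac d{dt}\int_\Omega\frac{r\Gamma^2}{\rho^3}+\lambda\int_\Omega\frac{r\Gamma^2}{\rho^5}\leq0.$$
Integrate over $[s,T]$, use $r\Gamma^2\rho^{-3}\leq(\ut)^2$ at time $s$, and let $s\to0$.
\end{proof}

\section{Global well-posedness for small swirl}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $W$ be the maximal solution given by Proposition \ref{proploc}, and let $M\eqdef2+\|\ot_0\|_1$. Fix an absolute constant $\e\in\,]0,\e_1[$ with $C_0(\e+\sqrt\e)\leq\e_0/2$. If $c$ is small enough, then \eqref{small1} and the continuity of $W$ in $E$ give, for all small $\tau>0$,
$$\|\ot(\tau)\|_1\leq M,\qquad C_1M^{\frac{25}3}\|\ut(\tau)\|_2^2\leq\e.$$
Section \ref{sec4} applies to $W(\tau+\cdot)$ on $[0,T]$ for every $T<T^*-\tau$. The function $T\mapsto\int_\tau^{\tau+T}D(\ut)\,dt$ is continuous and vanishes at $0$. By \eqref{ap1}, it is at most $\e$ whenever it is at most $\e_1$. So it never reaches $\e_1$, and \eqref{ap1}, \eqref{ap2} hold for all $t\in\,]0,T^*-\tau[$. That is,
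\begin{gather*}
\ot(\tau+t)=\omega_1(t)+\omega_2(t),\qquad\|\omega_1(t)\|_1\leq M,\qquad\|\omega_1(t)\|_{\frac43}\leq C_Mt^{-\frac14},\\
\|\omega_2(t)\|_1+\|\ut(\tau+t)\|_2^2\leq\e.
\end{gather*}
In particular $W$ is bounded in $E$.

Define $\kappa=\kappa(M)>0$ by $C_0C_M\kappa^{1/4}=\e_0/2$. By \eqref{lin}, we have $\|S(\cdot)W(\tau+t)\|_{X_{\kappa t}}\leq\e_0$. Then \eqref{life} and uniqueness yield
\begin{equation}\label{restart}
T^*-\tau>(1+\kappa)t,\qquad\|W(\tau+t+\cdot)\|_{X_{\kappa t}}\leq2\e_0.
\end{equation}
Since $t<T^*-\tau$ is arbitrary, $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\|\ot_0\|_1=\|\eta_0\|_{L^1(\R^3)}$ and
$$\|\ut_0\|_2^2=\int_\Omega|r\ut_0|^{\frac12}|U_0|^{\frac32}\,r\,drdz\leq\|r\ut_0\|_{L^\infty}^{\frac12}\|U_0\|_{L^{3/2}(\R^3)}^{\frac32}.$$
As $4\cdot\frac{25}6\leq17$, condition \eqref{small2} implies \eqref{small1}. Theorem \ref{thm1} provides a unique global mild solution, for which $\eta$ is continuous and bounded in $L^1(\R^3)$. By Proposition \ref{proploc}, $U$ is continuous in $L^{3/2}(\R^3)$.

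It remains to bound $U$ uniformly. Given $t'>0$, choose a small $\tau\leq t'/2$ and write $t'=\tau+(1+\kappa)t$. Then $\kappa t$ is comparable to $t'$, with constants depending only on $M$. Evaluating the second bound in \eqref{restart} at the final time $\kappa t$, we conclude that $\sup_{T>0}\|W\|_{X_T}$ is bounded in terms of $M$. By \eqref{wbound},
$$\sup_{t\geq0}\|U(t)\|_{L^{3/2}(\R^3)}\leq C\|U_0\|_{L^{3/2}(\R^3)}+C'_M,$$
where $C'_M$ depends only on $\|\eta_0\|_{L^1(\R^3)}$.
\end{proof}

\end{document}
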